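\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\gl}{\lambda}
\newcommand{\f}{\mathbf f}
\newcommand{\g}{\mathbf g}
\newcommand{\q}{\mathbf q}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\bt}{\mathbf t}
\newcommand{\1}{\mathbf 1}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

\begin{document}

\title[Simple singularities and the string operator]
{Simple singularities, Hirota equations\\ and the string operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{GM}, Givental and Milanov proved that the total descendent
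potential of a simple singularity satisfies a Hirota quadratic equation of
type $A$, $D$ or $E$. We give a shorter proof. It keeps their reduction to
the KdV-hierarchy by the residue theorem, but evaluates none of the phase
factors and central terms which arise on the way. Commutation with the
string operator $L$ forces the factors to be constant. The central terms
drop out because the Hirota operator is itself a commutator with $L$.
\end{abstract}

\maketitle

\subsection*{\bf 1. The Hirota equation.}
A. Givental and T. Milanov \cite{GM} attached to every simple singularity
a Hirota quadratic equation built from periods of vanishing cycles. It was
later identified in \cite{FGM} with the principal hierarchy of
Kac -- Wakimoto \cite{KW}. We begin by recalling this equation and the
classical facts about periods that we need.

Let $f$ be a weighted-homogeneous polynomial of degree $1$ on $\CC^3$ with
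a singularity of type $A_N$, $D_N$ or $E_N$, with Coxeter number $h$ and
exponents $m_a$. Let $H$ be its local algebra, with the residue pairing
$(\cdot,\cdot)$ defined by the standard volume form $\omega$. Choose a
basis $\psi_a$ of $H$ with $\deg\psi_a=(m_a-1)/h$, and let $\psi^a$ be the
dual basis. Put $\nu_a=m_a/h\in(0,1)$ and $\mu\psi_a=(\frac12-\nu_a)\psi_a$.
The space $\hh=H_2(f^{-1}(1),\CC)$ carries the form $\lan\cdot,\cdot\ran$
opposite to the intersection form. The vanishing cycles form a root system
$A\subset\hh$, and the monodromy group is its Weyl group $W$. We have
\begin{equation}\label{roots}
\sum_{\gamma\in A}\lan\phi,\gamma\ran^2=2h\lan\phi,\phi\ran,\qquad
\frac12\sum_a\nu_a(1-\nu_a)=\frac{N(h+1)}{12h}.
\end{equation}
The first identity is in \cite{Bo}, V.6.2, and the second is read off the
list of exponents.

The base $\T$ of the deformation $f_\tau=f+\sum\tau^a\psi_a$ carries
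K. Saito's Frobenius structure, with product $\bullet$, unit $\1$ and Euler
field $E$. The flat vector fields $\p_a$ identify its tangent spaces with
$H$. All the $\tau^a$ have positive degrees. Transport $\phi\in\hh$ to the
non-singular fibers $f_\tau^{-1}(\gl)$, and define multiple-valued functions
$\xi(\gl,\tau)\in\hh$ and $I^{(0)}_\phi(\gl,\tau)\in H$ by
\[ \lan\phi,\xi\ran=\frac1{2\pi}\int_\phi\frac{\omega}{df_\tau},\qquad
(I^{(0)}_\phi,\p_a)=-\p_a\lan\phi,\xi\ran. \]
They depend only on $\tau-\gl\1$. We use two standard results about them.

\medskip

(I) {\em The Gauss -- Manin system} (\cite{H}, Section 11). The vector
$I^{(0)}_\phi$ belongs to a sequence $I^{(k)}_\phi$, $k\in\ZZ$, with
$(\gl-E\bullet)I_\phi^{(k+1)}=(\mu-k-\frac12)I_\phi^{(k)}$, whose generating
series $\f_\phi=\sum_k I^{(k)}_\phi(-z)^k$ satisfies
\[ \p_\gl\f_\phi=-z^{-1}\f_\phi,\qquad z\p_a\f_\phi=\p_a\bullet\f_\phi. \]
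The sequence is unique, since the operators $\mu-k-\frac12$ are invertible.

(II) {\em The period map} (\cite{Lo,AGV}). The function $\xi$ is
weighted-homogeneous of degree $1/h$, and $\tau\mapsto\xi(0,\tau)$ induces
an isomorphism $\T\simeq\hh/W$. It takes the discriminant to the image of
the mirrors. Near a generic point of the discriminant the monodromy is the
reflection in the cycle vanishing there.

\medskip

Let $\f=\sum_{k\in\ZZ}f_kz^k$ have coefficients $f_k=\sum f_k^a\psi_a$.
Denote by $\f_+$ and $\f_-$ its parts with $k\ge0$ and $k<0$. They act on
functions of $\q=\sum q_kz^k\in H[z]$ by
\[ \hat\f_-=\hbar^{-1/2}\sum_{k\ge0}(-1)^{k+1}(f_{-1-k},q_k),\qquad
\hat\f_+=-\hbar^{1/2}\sum_{k\ge0}\sum_a f^a_k\frac{\p}{\p q^a_k}. \]
Put $\hat\f=\hat\f_-+\hat\f_+$. The {\em vertex operator} is
$\Gamma(\f)=\no{e^{\hat\f}}=e^{\hat\f_-}e^{\hat\f_+}$, where colons mean that
derivatives are placed on the right.\footnote{The minus sign in $\hat\f_+$
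is absent from the first definition of vertex operators in \cite{GM}. It is
present in the explicit equations of Sections 4 and 8 there, and in
\cite{FGM}.}
With $\Gamma^\alpha=\Gamma(\f_\alpha(\gl,0))$, the {\em Hirota equation} for
a function $\Phi$ reads
\begin{multline}\label{Hirota}
\Res\frac{d\gl}{\gl}\sum_{\alpha\in A}a_\alpha\,
(\Gamma^{\alpha}\Phi)(\q')\,(\Gamma^{-\alpha}\Phi)(\q'')=\\
\Big[\frac{N(h+1)}{12h}+\sum_{k,a}(k+\nu_a)(q'^a_k-q''^a_k)
\Big(\frac{\p}{\p q'^a_k}-\frac{\p}{\p q''^a_k}\Big)\Big]\Phi(\q')\Phi(\q'').
\end{multline}
Here $\Res\,d\gl/\gl$ extracts the coefficient of $\gl^0$. To define
$a_\alpha$, introduce the polynomials
\[ P_\alpha(\xi)=\lan\alpha,\xi\ran^4
\prod_{\gamma\in A:\ \lan\gamma,\alpha\ran=1}\lan\gamma,\xi\ran. \]
They satisfy $P_{w\alpha}(w\xi)=P_\alpha(\xi)$ and
$d\ln P_\alpha=\frac12\sum_\gamma\lan\alpha,\gamma\ran^2\,d\ln\lan\gamma,\xi\ran$,
and have degree $2h$ by (\ref{roots}). Write $\xi(\gl,0)=\gl^{1/h}\kappa$, so
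that the classical monodromy multiplies $\kappa$ by $e^{2\pi i/h}$. The
conditions (5) and (3) of \cite{GM}, which define the coefficients, say that
\begin{equation}\label{coef}
a_\alpha=\frac{\rm const}{P_\alpha(\kappa)},\qquad
\sum_{\alpha\in A}a_\alpha=\frac{N(h+1)}{12h}.
\end{equation}

If $\Phi$ is expanded near a point $\q_*$, put
$\q',\q''=\q_*+\sqrt{\hbar/2}\,(\x\pm\y)$. The operators in (\ref{Hirota})
then involve only $\y$. From now on, {\em operators in $\y$ are taken with
$\hbar=1$}. The equation says that $\Phi(\q')\Phi(\q'')$ is an eigenvector,
with the eigenvalue $N(h+1)/12h$, of
\begin{equation}\label{Lambda}
\Lambda=\Res\frac{d\gl}{\gl}\sum_{\alpha\in A}a_\alpha
\Gamma(\sqrt2\,\f_\alpha(\gl,0))-2\sum_{k,a}(k+\nu_a)\,y^a_k\frac{\p}{\p y^a_k}.
\end{equation}
This operator preserves the grading $\deg y^a_k=k+\nu_a$. So it acts on
formal power series in $\y$, and the equation is understood in this sense.

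\medskip

\subsection*{\bf 2. The total descendent potential.}
Let $f_\tau$ be a Morse function with critical values $u^i$ and Hessians
$\Delta_i$. The $u^i$ are local coordinates on $\T$, the fields $\p/\p u^i$
are the idempotents of $\bullet$, and $e_i=\sqrt{\Delta_i}\,\p/\p u^i$ is an
orthonormal basis of $H$. We identify $H$ with $\CC^N$ by this basis, which
removes the matrix $\Psi$ of \cite{GM} from the notation.

Let $S=1+S_1z^{-1}+\dots$ be the solution of $z\p_aS=\p_a\bullet S$ equal to
$1$ at $\tau=0$. Define $R=1+R_1z+\dots$ by the stationary phase asymptotics
along the Lefschetz thimbles $\mathfrak B_i$:
\begin{equation}\label{R}
z\p_a\,(-2\pi z)^{-3/2}\int_{\mathfrak B_i}e^{f_\tau/z}\omega\ \sim\
e^{u^i/z}\,(Re_i,\p_a).
\end{equation}
Both series are symplectic, that is, $M^*(-z)M(z)=1$ for $M=S,R$. Their
quantizations $\hat M=\exp\widehat{\ln M}$ are defined in \cite{GiQ}.
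Quantization of infinitesimal symplectic transformations $b$ preserves
commutators up to scalars and satisfies $[\hat b,\hat\f]=\widehat{b\f}$.
Explicitly (\cite{GiQ}, Propositions 5.3 and 7.3),
\begin{equation}\label{quant}
(\hat S^{-1}\Phi)(\q)=e^{\Theta_S(\q)/\hbar}\,\Phi([S\q]_+),\qquad
(\hat R\Phi)(\q)=\big(e^{\hbar\Theta_R(\p)}\Phi\big)(R^{-1}\q).
\end{equation}
Here $\Theta_S$ and $\Theta_R$ are quadratic forms whose coefficients we
shall not need.

Let $\D_{A_1}$ be the Witten -- Kontsevich function,
\[ \D_{A_1}(\hbar;-z+\bt)=\exp\sum_{g,n}\frac{\hbar^{g-1}}{n!}
\int_{\overline{\mathcal M}_{g,n}}\bt(\psi_1)\cdots\bt(\psi_n), \]
where $\psi_j$ denotes, in this formula only, a cotangent line class. The
{\em total descendent potential} is, up to a constant factor,
\begin{equation}\label{D}
\D=\hat S^{-1}\hat R\ \D_{A_1}^{\otimes N}.
\end{equation}
It is expanded near $\q_*=\tau-z\1$ (with $\tau$ in flat coordinates), where
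$[S\q_*]_+=-z\1$. We have omitted the factors $\exp(u^i/z)\hat{\ }$ of
\cite{GM}, which fix $\D_{A_1}$ by the string equation.

\medskip

{\bf Theorem 1} (Givental -- Milanov \cite{GM}). {\em For every simple
singularity, the function $\D$ satisfies the equation (\ref{Hirota}) with
the coefficients (\ref{coef}).}

\medskip

The coefficients of $\D$ are holomorphic in $\tau$, so we may assume that
the $u^i$ are distinct.

The scheme of the proof comes from \cite{GiI,GM}. One conjugates the vertex
operators by $\hat S$, replaces the residue at $\gl=\infty$ with those at
$\gl=u^i$, and conjugates by $\hat R$ to reach the KdV-hierarchy. In
\cite{GM} most of the work goes into the scalars produced by these steps.
Four theorems quoted from \cite{GiI} express them as integrals of the phase
form. An integrality theorem for the periods of that form controls their
monodromy and signs. The right side of (\ref{Hirota}) is conjugated
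separately, with a computation of the cocycle. Later work
\cite{FGM,BM,M1,MST,M2} expresses the scalars through two-point phase
factors and studies the analytic continuation of those. This has carried the
scheme as far as elliptic orbifold lines \cite{M2}.

We use none of these results. Instead we use the relation $[L,X]=\p_\gl X$,
where $L$ is the string operator. It is the translation axiom of vertex
algebras, familiar for twisted vertex operators from \cite{BK,BM}. It fixes
the scalar in front of a vertex operator up to a constant, and it survives
all the conjugations because $1/z$ commutes with $S$ and $R$. It also
exhibits the Hirota operator as a commutator, so that additive scalars can
be ignored.

Section 3 collects the properties of periods. They are known from
\cite{GiI,GM}, and we include their proofs. Section 4 introduces the string
operator. Section 5 reduces Theorem 1 to a statement about polynomials in
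$\y$, which replaces the analysis of tame functions in \cite{GiI}. Only the
usual bilinear form of the KdV-hierarchy is needed there. The residues are
examined in Section 6, and the proof ends in Section 7.

\medskip

\subsection*{\bf 3. The periods and the mirrors.}
Near a critical value $u^i$ put $\zeta=\sqrt{2(\gl-u^i)}$, so that
$\p_\gl=\zeta^{-1}\p_\zeta$. Let
\[ \g=\sum_{k\in\ZZ}(-z)^k\,\p_\gl^k\,\zeta^{-1}, \]
where the antiderivatives are chosen odd in $\zeta$.

\medskip

{\bf Proposition 1} (cf. \cite{GiI}, Theorems 2 and 3). {\em Near
$\gl=\infty$ we have $\f_\phi(\gl,\tau)=S\,\f_\phi(\gl,0)$. Near $\gl=u^i$ we
have $\f_\beta=2R\,\g e_i$, where $\beta$ is the suitably oriented cycle
vanishing at $u^i$. If $\lan\phi,\beta\ran=0$, then $\f_\phi$ is holomorphic
at $\gl=u^i$.}

\medskip

{\em Proof.} Both sides of the first identity solve $z\p_a\f=\p_a\bullet\f$
and agree at $\tau=0$. So they have the same Taylor series in $\tau$. By
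homogeneity, this series is the expansion at $\gl=\infty$.

By (II), $\xi$ is holomorphic in $(\zeta,\tau)$, and $\zeta\mapsto-\zeta$ acts
on it as the reflection in $\beta$. For $\phi\perp\beta$ the function
$\lan\phi,\xi\ran$ is therefore holomorphic in $(\gl,\tau)$, and so is
$\f_\phi$ by (I). Similarly $\f_\beta$ is odd in $\zeta$, and $I^{(0)}_\beta$
has at most a simple pole. Hence
$I^{(0)}_\beta=2\sum_{k\ge0}v_k(-\p_\gl)^{-k}\zeta^{-1}$ for some $v_k\in H$.
Slicing $\mathfrak B_i$ by the levels of $f_\tau$ turns the vector on the left
of (\ref{R}) into
\[ (-2\pi z)^{-1/2}\int_{u^i}^{\infty}e^{\gl/z}I^{(0)}_\beta\,d\gl\ \sim\
e^{u^i/z}\sum_k v_kz^k. \]
Thus $v_k=R_ke_i$, which is the $z^0$-term of the second identity. The other
terms follow by taking derivatives and odd antiderivatives. $\square$

\medskip

{\bf Proposition 2} (cf. \cite{GM}, Propositions 1 and 3). {\em For every
$\phi\in\hh$,
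\begin{equation}\label{norm}
(I^{(0)}_\phi,I^{(0)}_\phi)=\frac12\sum_{\gamma\in A}
\lan\phi,\gamma\ran^2\,\p_\gl\ln\lan\gamma,\xi\ran.
\end{equation}
If $\beta$ vanishes at $u^i$, then $P_\beta(\xi)/4\zeta^4$ tends, as
$\zeta\to0$, to a constant $C\ne0$ independent of $\tau$, $i$ and $\beta$.}

\medskip

{\em Proof.} The argument is that of \cite{GM}. Put $\gl=0$, and pull back to
$\hh$ the $1$-form
\[ \W_\phi=(I^{(0)}_\phi\bullet I^{(0)}_\phi,\ \cdot\ )
=\sum_j(I^{(0)}_\phi,e_j)^2\,du^j. \]
The first expression shows that it is single-valued and holomorphic off the
mirrors. Since $\deg\Delta_j=1-2/h$, the function
$(I^{(0)}_\phi,e_j)=-\sqrt{\Delta_j}\,\p_{u^j}\lan\phi,\xi\ran$ has degree
$-1/2$. So $\W_\phi$ is invariant under dilations of $\hh$.

At a generic point of the mirror of $\beta$ we have $u^i=-\zeta^2/2$ for some
$i$, and $\zeta$ together with the other $u^j$ are coordinates. Write
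$\phi=\phi'+\lan\phi,\beta\ran\beta/2$ with $\phi'\perp\beta$. Proposition 1
shows that $\W_\phi+\lan\phi,\beta\ran^2d\zeta/\zeta$ is holomorphic there.
Hence the form
\[ \W_\phi+\frac12\sum_{\gamma}\lan\phi,\gamma\ran^2\,d\ln\lan\gamma,\xi\ran \]
is holomorphic outside codimension $2$, and so on all of $\hh$. Being
invariant under dilations, it is zero. Evaluating it on $\1$, which acts on
$\xi$ as $-\p_\gl$, we get (\ref{norm}).

For $\phi=\beta$ and $j\ne i$ we also get
$\p_{u^j}\ln P_\beta=-(I^{(0)}_\beta,e_j)^2=O(\zeta^2)$. So the non-zero
function $P_\beta/\zeta^4$ is constant on the generic part of the mirror,
which is connected. The constant is the same for all roots because $W$ is
transitive on $A$. $\square$

\medskip

Put $c_\alpha(\gl,\tau)=C/P_\alpha(\xi(\gl,\tau))$ and
$a_\alpha=C/P_\alpha(\kappa)$. We use these $a_\alpha$ in (\ref{Lambda}), and
show in Section 7 that their sum is as in (\ref{coef}). Proposition 2 and
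homogeneity give
\begin{equation}\label{c}
\p_\gl\ln c_\alpha=-(I^{(0)}_\alpha,I^{(0)}_\alpha),\qquad
c_{\pm\beta}\underset{\gl\to u^i}{\sim}\frac1{4\zeta^4},\qquad
c_\alpha\underset{\gl\to\infty}{\sim}c_\alpha(\gl,0)=\frac{a_\alpha}{\gl^2}.
\end{equation}
Continuation along a loop with monodromy $w$ replaces $\xi$ with $w^{-1}\xi$.
It therefore replaces the pair $(c_\alpha,\f_\alpha)$ with
$(c_{w\alpha},\f_{w\alpha})$.

\medskip

\subsection*{\bf 4. The string operator.}
Let $\CC[\y]$ and $\CC[[\y]]$ be the polynomials and the formal power series
in the $y^a_k$. Give $y^a_k$ the weight $k+\frac12$. Then $\widehat{\ln R}$
lowers weights and $\widehat{\ln S}$ raises them. So $\hat R$ is an
automorphism of the vector space $\CC[\y]$, and $\hat S$ is one of
$\CC[[\y]]$. The {\em string operator}
\[ L=-\widehat{1/z}=\frac12(y_0,y_0)+\sum_{k,a}y^a_{k+1}\frac{\p}{\p y^a_k} \]
acts on both spaces. Since $1/z$ commutes with $\ln S$ and $\ln R$,
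\begin{equation}\label{central}
\hat ML\hat M^{-1}=L+{\rm const}\qquad\text{for } M=S,R.
\end{equation}

Below, {\em scalars} are germs of functions of $\gl$, or formal Laurent series
in $\gl^{-1/h}$ or in $\zeta$. A vertex operator depending on $\gl$ takes a
polynomial in $\y$ to a power series in $\y$ with scalar coefficients. Call
an operator $X(\gl)$ {\em covariant} if $[L,X]=\p_\gl X$. Products of covariant
operators are covariant. By (\ref{central}), so are their conjugates by
$\hat S^{\pm1}$ and $\hat R^{\pm1}$. The Leibniz rule gives the following
principle.

\medskip

{\em $(\ast)$ If $X\ne0$ and $sX$ are both covariant, then the scalar $s$ is
constant.}

\medskip

{\bf Proposition 3.} {\em If $\p_\gl\f=-z^{-1}\f$, then
\[ [L,\Gamma(\f)]=\p_\gl\Gamma(\f)-\tfrac12(f_0,f_0)\,\Gamma(\f),\qquad
[L,\no{\hat\f^2}]=\p_\gl\,\no{\hat\f^2}-(f_0,f_0). \]
Thus $c\,\Gamma(\f)$ is covariant when $\p_\gl\ln c=-\frac12(f_0,f_0)$.}

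\medskip

{\em Proof.} We have $\p_\gl f_k=-f_{k+1}$, and $e^{\hat\f_+}$ is the
substitution $\y\mapsto\y-\f_+$. Therefore
\begin{align*}
[L,e^{\hat\f_-}]&=\big(\p_\gl\hat\f_--(f_0,y_0)\big)\,e^{\hat\f_-},\\
[L,e^{\hat\f_+}]&=\big(\p_\gl\hat\f_++(f_0,y_0)-\tfrac12(f_0,f_0)\big)\,e^{\hat\f_+}.
\end{align*}
The first formula follows, and the second is its part quadratic in $\f$.
$\square$

\medskip

By (\ref{c}), the operators
\[ X_\alpha(\gl,\tau)=c_\alpha\,\Gamma(\sqrt2\,\f_\alpha),\qquad\alpha\in A, \]
are covariant. Because of $(\ast)$, a crude conjugation rule will suffice for
them.

\medskip

{\bf Proposition 4.} {\em Suppose that either

{\rm(a)} $M=S$, $\delta=\gl^{-1/h}$, and $f_k=O(\delta^{kh+1})$ for $k\ge0$, or

{\rm(b)} $M=R$, $\delta=\zeta$, and $f_{-1-k}=O(\delta^{2k+1})$ for $k\ge0$.

\noindent Then there are scalars $s=1+O(\delta)$ and $s'$ such that on
$\CC[\y]$}
\[ \hat M\,\Gamma(\f)\,\hat M^{-1}=s\,\Gamma(M\f),\qquad
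\hat M\,\no{(\p_\gl\hat\f)^2}\,\hat M^{-1}=\no{(\p_\gl\widehat{M\f})^2}+s'. \]

{\em Proof.} One half of $\f$, namely $\f_+$ in (a) and $\f_-$ in (b), is
small: it is a power series in $\delta$ without constant term, and each of its
coefficients involves finitely many powers of $z$. Hence $\Gamma(\f)$ is
defined on all of $\CC[[\y]]$ in case (a), and maps $\CC[\y]$ to
$\CC[\y]((\zeta))$ in case (b). So the compositions make sense.

Conjugation by $\hat M$ takes $\hat\f_\pm$ to $\widehat{M\f_\pm}$. The half
which is not small remains a multiplication operator in (a) and a derivation
in (b). The small half becomes the sum of a multiplication operator $m$ and a
derivation $d$, both $O(\delta)$, with scalar commutator. Normal order is
restored by $e^{m+d}=e^{[d,m]/2}e^me^d$. For the second formula, do the same
with $\p_\gl\f$ and use $(m+d)^2=m^2+2md+d^2+[d,m]$. This only requires $m$
and $d$ to be Laurent series in $\delta$. $\square$

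\medskip

\subsection*{\bf 5. The KdV-hierarchy.}
Fix $i$, and put $t_{2k+1}=(y_k,e_i)/(2k+1)!!$. Define
\[ \varphi(\zeta)=\sqrt2\,\widehat{\g e_i}=\sqrt2\sum_{m=1,3,\dots}
\Big(\zeta^mt_m-\frac{\zeta^{-m}}m\frac{\p}{\p t_m}\Big),\qquad
\chi_i(\zeta)=\frac{\no{e^{\varphi(\zeta)}}-\no{e^{-\varphi(\zeta)}}}{\zeta}. \]
By Proposition 3, the operators $\zeta^{-n^2}\no{e^{n\varphi}}$, $n\in\ZZ$, are
covariant. In particular, so is $\chi_i$. Note that $\chi_i$ is even in
$\zeta$. Let
\[ K=\{v\in\CC[\y]\ |\ \chi_i(\zeta)v\in\CC[\y][[\zeta^2]],\ i=1,\dots,N\},
\qquad \K=\hat S^{-1}\hat R\,K\subset\CC[[\y]]. \]
Clearly $1\in K$. Since $\chi_iLv=(L-\p_\gl)\chi_iv$, the operator $L$
preserves $K$. By (\ref{central}), {\em $L$ preserves $\K$}.

For $N=1$, the condition that $\chi_1(\zeta)\,\Phi(\q')\Phi(\q'')$ contain no
negative powers of $\zeta$ is the bilinear identity of the KP-hierarchy for a
function of the odd times (\cite{K}, Section 14.11). It defines tau-functions
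of the KdV-hierarchy. Kontsevich's theorem \cite{Ko} says that $\D_{A_1}$
satisfies it.

\medskip

{\bf Proposition 5.} {\em Up to a factor independent of $\y$, the product
$\D(\q')\D(\q'')$ is a power series in $\sqrt\hbar$ and $\x$ with coefficients
in $\K$.}

\medskip

{\em Proof.} By (\ref{quant}), the function $\D_{A_1}^{\otimes N}$ in
(\ref{D}) is expanded near $-zR^{-1}\1$. The $i$-th component of this point
has the form $\Delta_i^{-1/2}(-z+r_i)$ with $r_i\in z^2\CC[[z]]$. As usual, the
expansion there is defined by the dilaton equation
$\D_{A_1}(c^2\hbar;c\q)=c^{-1/24}\D_{A_1}(\hbar;\q)$. Denote the displacement
from this point by $\sqrt\hbar\,\bt$ and put $\epsilon=\sqrt{\Delta_i\hbar}$.
Up to a constant, the $i$-th factor is
\[ Z_i(\bt)=\D_{A_1}(\epsilon^2;-z+r_i+\epsilon\bt). \]
A term of $\ln Z_i$ of genus $g$ and degree $n$ in $\bt$ carries
$\epsilon^{2g-2+n}$. If it uses the powers $z^{k_1},\dots,z^{k_n}$ from $\bt$
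and $z^{l_1},z^{l_2},\dots$ from $r_i$, then
$\sum k_j+\sum(l_j-1)=3g-3+n$ for dimensional reasons. Since $l_j\ge2$, there
are finitely many such terms for given $g,n$, and none unless $2g-2+n>0$.
So $Z_i\in\CC[\bt][[\sqrt\hbar]]$. The bilinear identity is invariant under
translations, so it holds for $Z_i$.

It follows that each coefficient of the $\sqrt\hbar$-expansion of
\[ \prod_i Z_i\Big(\frac{\x^i+\y^i}{\sqrt2}\Big)
Z_i\Big(\frac{\x^i-\y^i}{\sqrt2}\Big),\qquad \x^i=(\x,e_i),\ \ \y^i=(\y,e_i), \]
lies in $\CC[\x]\otimes K$. Finally, (\ref{quant}) and the parallelogram
identity show that $\hat R\otimes\hat R$ is the product of $\hat R$ acting in
$\y$ and an operator acting in $\x$. The same holds for
$\hat S^{-1}\otimes\hat S^{-1}$. $\square$

\medskip

The next statement contains the Kac -- Wakimoto form of the KdV-hierarchy
together with its higher modes. The latter appear in \cite{M2}, where the
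observation is attributed to B. Bakalov. Our proof is the usual construction
of a Virasoro field from a free fermion.

\medskip

{\bf Proposition 6.} {\em For $v\in K$, the following series has no pole at
$\zeta=0$:}
\begin{equation}\label{A1}
\Big[\frac{\no{e^{2\varphi}}+\no{e^{-2\varphi}}-2}{4\zeta^4}
-\no{(\p_\gl\varphi)^2}\Big]v.
\end{equation}

{\em Proof.} Normal ordering of
$\no{e^{\varphi(\zeta)}}\ \no{e^{\varphi(\eta)}}$ produces the factor
\[ \exp\Big(-2\sum_{m=1,3,\dots}\frac{(\eta/\zeta)^m}m\Big)
=\frac{\zeta-\eta}{\zeta+\eta}. \]
Put $G_\pm=\no{\cosh(\varphi(\zeta)\pm\varphi(\eta))}\,v$. Then
\[ (\zeta^2-\eta^2)\chi_i(\zeta)\chi_i(\eta)v
=\frac{2(\zeta-\eta)^2G_+-2(\zeta+\eta)^2G_-}{\zeta\eta}
=\frac{2(\zeta-\eta)^2}{\zeta\eta}(G_+-G_-)-8G_-. \]
The right side lies in $\CC[\y][[\zeta,\eta]][\zeta^{-1},\eta^{-1}]$ and is
symmetric in $\zeta,\eta$. The left side contains only even non-negative
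powers of $\eta$. So both lie in $\CC[\y][[\zeta^2,\eta^2]]$. Expand the right
side at $\eta=\zeta$ in powers of $\varepsilon=(\zeta^2-\eta^2)/2$. Modulo
$\varepsilon^2$ we have $\zeta-\eta=\varepsilon/\zeta$ and
$\varphi(\zeta)-\varphi(\eta)=\varepsilon\,\p_\gl\varphi$. Hence the coefficient
of $\varepsilon^2$ is four times (\ref{A1}). $\square$

\medskip

\subsection*{\bf 6. The residues.}
Put $J_\phi=\p_\gl\hat\f_\phi$ and
\[ T(\gl,\tau)=\sum_{\alpha\in A}X_\alpha-Q,\qquad
Q=\sum_{j=1}^N\no{J_{\theta_j}^2}\,, \]
where $\theta_j$ is any orthonormal basis of $\hh$. Monodromy permutes the
$X_\alpha$ and fixes $Q$. For $v\in\CC[\y]$, each coefficient of the series
$Tv$ is a polynomial in the periods and the $c_\alpha$. It is single-valued,
holomorphic for $\gl\ne u^i$, and grows at most like a power at the $u^i$ and
at $\infty$. It is therefore {\em a rational function of $\gl$}.

\medskip

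{\bf Proposition 7.} {\em For each $i$ there is a scalar $s_i$ such that
$(T-s_i)\hat Rv$ has no pole at $\gl=u^i$ for any $v\in K$.}

\medskip

{\em Proof.} Let $\beta$ be as in Proposition 1, and take
$\theta_1=\beta/\sqrt2$. We sort the terms of $T$ into three groups.

(i) The terms $X_\alpha$ with $\lan\alpha,\beta\ran=0$ and
$\no{J^2_{\theta_j}}$ with $j>1$ have no pole. Indeed, the periods involved
are holomorphic, and $P_\alpha$ does not contain the factor $\lan\beta,\xi\ran$.

(ii) By Propositions 1 and 4 and by (\ref{c}), the covariant operators
$\hat R^{-1}X_{\pm\beta}\hat R$ and $\no{e^{\pm2\varphi}}/4\zeta^4$ differ by a
factor $1+O(\zeta)$. By $(\ast)$ they are equal. Also,
$\hat R^{-1}\no{J_{\theta_1}^2}\hat R$ differs from $\no{(\p_\gl\varphi)^2}$ by
an additive scalar. Up to a scalar multiple of $\hat Rv$, these three terms
therefore contribute the image of (\ref{A1}) under $\hat R$, which has no pole.

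(iii) The remaining roots come in pairs $\alpha$, $\alpha-\beta$ with
$\lan\alpha,\beta\ran=1$. Write $\alpha=\phi+\beta/2$, where $\phi\perp\beta$.
Since $\f_\phi$ is holomorphic at $u^i$, Proposition 3 provides a function
$c(\gl)$, holomorphic and non-zero at $u^i$, such that
$Y=c\,\Gamma(\sqrt2\,\f_\phi)$ is covariant. The operator $Y$ is a power series
in $\zeta^2$, so it can be applied to elements of $\CC[\y]((\zeta))$.

By Propositions 1 and 4, $\hat R\,\no{e^\varphi}\,\hat R^{-1}$ is proportional
to $\Gamma(\sqrt2\,\f_{\beta/2})$. Its product with $Y$ on the left is then
proportional to $\Gamma(\sqrt2\,\f_\alpha)$: the commutator needed for normal
ordering converges because $I^{(-1-k)}_\beta=O(\zeta^{2k+1})$. By $(\ast)$,
there is a {\em constant} $b$ such that
\[ X_\alpha=b\,Y\hat R\ \zeta^{-1}\no{e^{\varphi}}\ \hat R^{-1}. \]
The local monodromy $\zeta\mapsto-\zeta$ fixes $b$ and $Y$, changes the sign of
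$\varphi$, and takes $X_\alpha$ to $X_{\alpha-\beta}$. Therefore
\[ (X_\alpha+X_{\alpha-\beta})\,\hat Rv=b\,Y\hat R\,\chi_i(\zeta)v, \]
which has no pole by the definition of $K$. $\square$

\medskip

At $\tau=0$, invariance under the monodromy gives
$T(\gl,0)=\sum_{m\in\ZZ}T_m\gl^{-m-2}$. The operator $T_m$ has degree $-m$ in
the grading $\deg y^a_k=k+\nu_a$, so it acts on $\CC[[\y]]$.

\medskip

{\bf Corollary.} {\em The operator $T_1$ acts on $\K$ as multiplication by a
constant.}

\medskip

{\em Proof.} By Propositions 1 and 4 and by (\ref{c}), the covariant
operators $\hat SX_\alpha(\gl,0)\hat S^{-1}$ and $X_\alpha(\gl,\tau)$ differ
near $\gl=\infty$ by a factor $1+O(\gl^{-1/h})$. By $(\ast)$ they are equal.
Applying Proposition 4 to $Q$ as well, we find
\[ \hat S\,T(\gl,0)\,\hat S^{-1}=T(\gl,\tau)+s_\infty \]
for some scalar $s_\infty$. Apply this to $\hat Rv$ with $v\in K$, and take the
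coefficient of $\gl^{-3}$. The residue theorem and Proposition 7 give
\[ \hat S\,T_1\hat S^{-1}\hat Rv
=\sum_i\Res_{\gl=u^i}\gl^2\,T(\gl,\tau)\hat Rv\ d\gl+{\rm const}\cdot\hat Rv
={\rm const}'\cdot\hat Rv, \]
where the constants do not depend on $v$. $\square$

\medskip

\subsection*{\bf 7. The Hirota operator as a commutator.}
It remains to make one computation at $\tau=0$.

\medskip

{\bf Proposition 8.} $\displaystyle\quad
\Lambda-\frac{N(h+1)}{12h}=\frac12\,[T_1,L]$.

\medskip

{\em Proof.} By (\ref{norm}) and (\ref{roots}), at $\tau=0$ we have
$(I^{(0)}_\phi,I^{(0)}_\phi)=\lan\phi,\phi\ran/\gl$. So
$\phi\mapsto I^{(0)}_\phi(1,0)$ is an isometry of $\hh$ onto $H$. By (I), there
are dual bases $\phi_a$, $\phi^a$ of $\hh$ with
\[ I^{(0)}_{\phi_a}=\gl^{-\nu_a}\psi_a,\qquad
I^{(0)}_{\phi^a}=\gl^{\nu_a-1}\psi^a, \]
and $Q=\sum_a\no{J_{\phi^a}J_{\phi_a}}$\,. Put
$(\nu)_k=\nu(\nu+1)\cdots(\nu+k-1)$. The multiplication part of $J_{\phi^a}$
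and the derivation part of $J_{\phi_a}$ are
\[ \sum_{k\ge0}\frac{\gl^{\nu_a+k-1}}{(\nu_a)_k}\,y^a_k\qquad\text{and}\qquad
\sum_{k\ge0}(\nu_a)_{k+1}\,\gl^{-\nu_a-k-1}\frac{\p}{\p y^a_k}. \]
By symmetry, the mixed part of $Q$ is twice the sum over $a$ of their
products. The terms of $Q$ with two multiplications contain only $\gl^n$ with
$n\ge-1$, and those with two derivations only $\gl^n$ with $n\le-3$. So the
coefficient of $\gl^{-2}$ in $Q$ is $2\sum(k+\nu_a)y^a_k\,\p/\p y^a_k$. This
means that $T_0=\Lambda$.

Next, the $X_\alpha$ are covariant. The second formula of Proposition 3,
applied to $\p_\gl\f_\phi$, therefore gives
\[ [L,T]-\p_\gl T=\sum_a(I^{(1)}_{\phi^a},I^{(1)}_{\phi_a})
=\gl^{-3}\sum_a\nu_a(1-\nu_a). \]
The coefficient of $\gl^{-3}$ is $[L,T_1]+2T_0=\sum\nu_a(1-\nu_a)$. By
(\ref{roots}) this is the required identity. It extends from $\CC[\y]$ to
$\CC[[\y]]$ because all the operators in it are homogeneous. $\square$

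\medskip

{\em Proof of Theorem 1.} The operator $L$ preserves $\K$, and $T_1$ acts on
$\K$ by a constant. So $[T_1,L]$ vanishes on $\K$, and Proposition 8 gives
\begin{equation}\label{final}
\Lambda w=\frac{N(h+1)}{12h}\,w\qquad\text{for all } w\in\K.
\end{equation}
By Proposition 5, $\D$ satisfies (\ref{Hirota}) with
$a_\alpha=C/P_\alpha(\kappa)$. To check the normalization, take
$w=\hat S^{-1}\hat R\,1=\hat S^{-1}1$. Its constant term is $1$, and the constant
term of $\Lambda w$ is $\sum a_\alpha$. Hence (\ref{coef}) holds. $\square$

\medskip

{\em Remark.} The identity (\ref{final}) does not involve $\D_{A_1}$. So the
$Z_i$ in the proof of Proposition 5 may be replaced with any $N$
tau-functions of the KdV-hierarchy lying in $\CC[\bt][[\sqrt\hbar]]$. They need
not satisfy the string equation. This is the counterpart of Theorem 2 in
\cite{GM}.

\begin{thebibliography}{99}

\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko.
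{\em Singularities of differentiable maps. Vol. II.} Birkh\"auser, Boston, 1988.

\bibitem{BK} B. Bakalov, V. Kac. {\em Twisted modules over lattice vertex
algebras.} In: Lie theory and its applications in physics V. World
Scientific, 2004, 3--26.

\bibitem{BM} B. Bakalov, T. Milanov. {\em $\mathcal W$-constraints for the total
descendant potential of a simple singularity.} Compositio Math. {\bf 149}
(2013), 840--888. arXiv:1203.3414.

\bibitem{Bo} N. Bourbaki. {\em Groupes et alg\`ebres de Lie.} Ch. IV--VI.
Hermann, 1968.

\bibitem{FGM} E. Frenkel, A. Givental, T. Milanov. {\em Soliton equations,
vertex operators, and simple singularities.} Funct. Anal. Other Math. {\bf 3}
(2010), 47--63. arXiv:0909.4032.

\bibitem{GiQ} A. Givental. {\em Gromov -- Witten invariants and quantization
of quadratic hamiltonians.} Moscow Math. J. {\bf 1} (2001), 551--568.

\bibitem{GiI} A. Givental. {\em $A_{n-1}$ singularities and $n$KdV
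hierarchies.} Moscow Math. J. {\bf 3} (2003), 475--505. arXiv:math/0209205.

\bibitem{GM} A. Givental, T. Milanov. {\em Simple singularities and integrable
hierarchies.} In: The breadth of symplectic and Poisson geometry. Progr. Math.
{\bf 232}, Birkh\"auser, 2005, 173--201. arXiv:math/0307176.

\bibitem{H} C. Hertling. {\em Frobenius manifolds and moduli spaces for
singularities.} Cambridge University Press, 2002.

\bibitem{K} V. Kac. {\em Infinite dimensional Lie algebras.} 3rd edition.
Cambridge University Press, 1990.

\bibitem{KW} V. Kac, M. Wakimoto. {\em Exceptional hierarchies of soliton
equations.} Proc. Sympos. Pure Math. {\bf 49}, Part 1, AMS, 1989.

\bibitem{Ko} M. Kontsevich. {\em Intersection theory on the moduli space of
curves and the matrix Airy function.} Commun. Math. Phys. {\bf 147} (1992),
1--23.

\bibitem{Lo} E. Looijenga. {\em A period mapping for certain semi-universal
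deformations.} Compositio Math. {\bf 30} (1975), 299--316.

\bibitem{M1} T. Milanov. {\em The phase factors in singularity theory.}
arXiv:1502.07444.

\bibitem{M2} T. Milanov. {\em Elliptic orbifold lines and integrable
hierarchies.} arXiv:2606.08909.

\bibitem{MST} T. Milanov, Y. Shen, H.-H. Tseng. {\em Gromov -- Witten theory of
Fano orbifold curves, Gamma integral structures and ADE-Toda hierarchies.}
Geom. Topol. {\bf 20} (2016). arXiv:1401.5778.

\end{thebibliography}

\end{document}
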